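# Failure of effective very ampleness on smooth varieties with a boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a smooth surface with a boundary, an adjoint linear system is very ample as soon as certain intersection numbers are large. We prove that no such criterion exists in any dimension $n\ge 4$, even when the pair is klt outside a single point.

## 0. Introduction

Let $Y$ be a smooth complex projective variety of dimension $n$, let $D$ be an ample $\mathbb Q$-divisor on $Y$, and put $B=\lceil D\rceil-D$. For $n=2$, the system $|K_Y+\lceil D\rceil|$ is controlled by the numerical class of $D$, however singular $B$ may be. Ein and Lazarsfeld [EL] gave a criterion for freeness, and Kawachi [Ka] extended it to all normal surfaces. Maşek [M, Theorem 1] proved that the system is very ample if $D^2>8$ and $D\cdot C\ge4$ for every curve $C$. We show that this last theorem has no counterpart in dimension four or more, whatever constants are allowed.

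On a smooth surface, the condition $\lfloor B\rfloor=0$ says exactly that $(Y,B)$ is klt outside a finite set. We keep this condition in all dimensions.

**Definition.** Let $B$ be an effective $\mathbb Q$-divisor on $Y$. The pair $(Y,B)$ has *isolated non-klt points* if it is klt outside a finite set.

**Remark.** For such pairs, freeness and separation of distinct points hold with bounds depending only on $n$. The argument of Angehrn and Siu ([AS], [Ko]) uses the klt condition only near the points considered, and Nadel's vanishing theorem handles an isolated non-klt point. So the question concerns tangent vectors. We do not use these facts below.

**Theorem.** *Let $n\ge4$ and let $m$ be any positive integer, or let $n=3$ and $m=11$. There exist a smooth projective rational variety $Y$ of dimension $n$, a point $y\in Y$, a non-zero tangent vector $\xi$ at $y$, an ample Cartier divisor $L$ and an effective $\mathbb Q$-divisor $B$ with the following properties.*

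1. *$(Y,B)$ is klt outside $y$, and $K_Y+B$ is $\mathbb Q$-linearly equivalent to a Cartier divisor $P$.*
2. *For every integer $j\le m$, each section of $\mathcal O_Y(P+jL)$ which vanishes at $y$ has derivative zero along $\xi$. In particular $P+jL$ is not very ample.*

*If $n\ge5$ and $\varepsilon>0$ is given, one can also arrange that $\operatorname{mult}_yB<1+\varepsilon$.*

Taking $D=P+mL-K_Y-B$, we obtain the following.

**Corollary.** *Let $n\ge4$ and $c>0$. There is an ample $\mathbb Q$-divisor $D$ on a smooth projective $n$-fold $Y$ such that $(Y,\lceil D\rceil-D)$ has isolated non-klt points and*
$$D^{\dim V}\cdot V>c^{\dim V}\quad\text{for every subvariety $V$ of positive dimension,}$$
*but $K_Y+\lceil D\rceil$ is not very ample.*

**Remark.**

1. For $B=0$, Fujita [F] conjectured that $K_Y+mL$ is free for $m\ge n+1$ and very ample for $m\ge n+2$. A linear bound for freeness is proved in [H], and the conjectured one in the preprint [O]. Demailly [De] proved effective very ampleness of $2K_Y+mL$. In positive characteristic no bound exists even on surfaces [GZZ].
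2. The Theorem does not decide Fujita's very ampleness conjecture, nor the existence of a bound for pairs that are klt everywhere. Our pairs are not log canonical at $y$. For $n\ge5$ they come arbitrarily close to being klt, since $(Y,B/(1+\varepsilon))$ is klt. For $n=3$ we go beyond Fujita's bound $5$, but we do not know whether some larger bound holds.
3. The obstruction is a rational curve $Z$ with $L\cdot Z=1$ which has many branches at $y$. The use of very singular curves of degree one goes back to Miranda's examples [L, Example 5.2.1]. We compute $(K_Y+B)\cdot Z$ by an explicit case of Kawamata's subadjunction [Km].

Section 1 constructs the singularity of $Z$ and a local equation for the boundary, starting from the classical identities of the dihedral and icosahedral groups. Section 2 places these local data on a projective variety.

## 1. Facts about curves with many branches

Throughout, $n\ge3$, $R=\mathbb C[[x_1,\dots,x_n]]$ and $z=x_3$. Let $N\ge4$. Take pairwise linearly independent vectors $(p_j,q_j)\in\mathbb C^2$ and numbers $\zeta_j\in\mathbb C$, for $1\le j\le N$. Let $C$ be the union of the smooth branches $C_j$ parametrized by
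$$\gamma_j(t)=(p_jt,\ q_jt,\ \zeta_jt^{N-2},\ 0,\dots,0).$$
Its complete local ring $\mathcal O_C$ is the image of $R$ in $\prod_j\mathbb C[[t]]$, and has finite codimension there. We always assume:

$(*)$ *No binary form $\varphi$ of degree $N-2$ satisfies $\varphi(p_j,q_j)=\zeta_j$ for all $j$.*

This condition lets us write a tangent vector as a sum of residues.

**Lemma 1.** *There are non-zero constants $c_1,\dots,c_N$ such that, for all $f\in R$,*
$$\frac{\partial f}{\partial z}(0)=\sum_{j=1}^N\operatorname{Res}_{t=0}\Bigl(f(\gamma_j(t))\,\frac{c_j\,dt}{t^{N-1}}\Bigr).$$

*Proof.* Binary forms of degree $N-2$ form a space of dimension $N-1$, on which any $N-1$ of the points $(p_j,q_j)$ impose independent conditions. So up to a scalar there is exactly one relation $\sum c_j\varphi(p_j,q_j)=0$ valid for all $\varphi$, and no $c_j$ is zero. By $(*)$ we may scale it so that $\sum c_j\zeta_j=1$.

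The coefficient of $t^{N-2}$ in $f(\gamma_j(t))$ is $\varphi(p_j,q_j)+\zeta_j\,\frac{\partial f}{\partial z}(0)$, where $\varphi$ is the part of degree $N-2$ of $f(x_1,x_2,0,\dots,0)$. The formula follows. ∎

Next we describe how the boundary should look transversally to $C$.

**Definition.** A *type* $(F,w,r)$ consists of positive integers $r$ and $w=(w_1,\dots,w_{n-1})$ and a non-zero polynomial $F\in\mathbb C[u_1,\dots,u_{n-1}]$ such that:

1. $F$ is homogeneous of weight $r|w|$, where $u_i$ has weight $w_i$ and $|w|=\sum w_i$;
2. the pair $(\mathbb C^{n-1},\frac1r\operatorname{div}F)$ is log canonical.

Let $u=(u_1,\dots,u_{n-1})$ be regular parameters of a regular local $\mathbb C$-algebra of dimension $n-1$. Write $J(u)$ for the ideal generated by the monomials $u^\alpha$ with $w\cdot\alpha>r|w|$. An element *has type $F$ with respect to $u$* if it lies in $hF(u)+J(u)$ for a unit $h$. The class $\bar h$ of $h$ in the residue field is then determined.

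Let $R_j$ be the completion of the localization of $R$ at the prime ideal of $C_j$. It is regular of dimension $n-1$, with residue field $\mathbb C((t))$.

**Definition.** A *local model* consists of a curve $C$ as above, a type $(F,w,r)$, an element $W\in R$, and, for each $j$, regular parameters $u$ of $R_j$ with respect to which $W$ has type $F$.

For each $j$, define $\omega\in\mathbb C((t))\,dt$ by the equation
$$dx_1\wedge\dots\wedge dx_n=\omega\wedge du_1\wedge\dots\wedge du_{n-1}\quad\text{along }C_j .$$
We put
$$\theta_j=-\frac1r\operatorname{ord}_{t=0}\bigl(\omega^{\otimes r}/\bar h\bigr),\qquad \tau=\sum_{j=1}^N(N-1-\theta_j).$$

In Section 2 a local model will produce an example for each $m<\tau$. Our task is therefore to make $\tau$ large.

To compute $\theta_j$, give $x_i$ a positive integer degree $a_i$, with $a_1=a_2=1$ and $a_3=N-2$. We reserve the word *degree* for this grading and the word *weight* for $w$.

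**Lemma 2.** *If $h$ and the $u_i$ are homogeneous along $C_j$, then*
$$\theta_j=\frac{\deg h}{r}+\sum_i\deg u_i-\sum_i a_i+1 .$$

*Proof.* The parameter $t$ has degree $1$. Hence $\bar h$ is a constant multiple of $t^{\deg h}$, and $\omega$ is a constant multiple of $t^{\sum a_i-\sum\deg u_i-1}dt$. ∎

### 1.1 The dihedral case

Let $n\ge4$, let $k\ge8$ be even, and put $\kappa=k-1$ and $r=2\kappa$. Consider
$$S_1=z-2x_1^kx_2^k,\qquad S_2=z+2x_1^kx_2^k,\qquad S_3=z-x_1^{2k}-x_2^{2k}.$$
These satisfy
$$S_1=S_3+(x_1^k-x_2^k)^2,\qquad S_2=S_3+(x_1^k+x_2^k)^2. \tag{1}$$

The curve $C$ lies in $x_4=\dots=x_n=0$ and has $N=2k+2$ branches. The $2k$ branches *of the first kind* are given by $x_1^{2k}=x_2^{2k}$ and $S_3=0$. The two branches *of the second kind* are given by $x_1x_2=z=0$.

A binary form of degree $2k$ which equals $z$ on the branches of the first kind must be $x_1^{2k}+x_2^{2k}+c(x_1^{2k}-x_2^{2k})$ for some $c$. It vanishes on one axis only if $c=-1$, and on the other only if $c=1$. So $(*)$ holds.

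Let
$$F=(u_2+u_1^2)^{\kappa+1}\,u_2^{2\kappa-1}\,(u_3\cdots u_{n-1})^{2\kappa},\qquad (w_1,w_2,w_3)=(1,2,\kappa).$$
The other weights are arbitrary for now. Write $w'=w_4+\dots+w_{n-1}$, which is $0$ if $n=4$. Then $F$ has weight
$$2\kappa^2+6\kappa+rw'=r|w|.$$

In $\frac1r\operatorname{div}F$, the simply tangent curves $u_2+u_1^2=0$ and $u_2=0$ have coefficients less than $1$, with sum $3/2$. Two blowing-ups of the $(u_1,u_2)$-plane give a log resolution, on which the exceptional curves have coefficients $1/2$ and $1$. The remaining components are the other coordinate hyperplanes, each with coefficient $1$. Thus $(F,w,r)$ is a type.

Put $b=(5\kappa+1)/2$, which is an integer, and $\Pi=(x_5\cdots x_n)^{2\kappa}$. Let $W=W_1+W_2$, where
$$
\begin{aligned}
W_1&=x_1x_2\,(S_1S_2)^{\kappa+1}\,S_3^{2\kappa-1}\,x_4^{2\kappa}\,\Pi,\\
W_2&=(S_1S_2)^{\kappa}\,S_3^{\,b}\,(x_4+x_1^2x_2^2)^{\kappa+1}\,x_4^{2\kappa-1}\,\Pi .
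\end{aligned}
$$
We use the degrees $(1,1,2k,4,1,\dots,1)$, whose sum is $2k+n+2$. On every branch we take $u_i=x_{i+1}$ for $i\ge4$. The variables $z$ and $x_4$ will exchange roles between the two kinds of branches.

*Branches of the first kind.* Suppose $x_1^k=x_2^k$ on the branch. The case $x_1^k=-x_2^k$ is the same, with the sign changed and $S_1,S_2$ interchanged. Take
$$u_1=x_1^k-x_2^k,\qquad u_2=S_3,\qquad u_3=x_4 .$$
By (1) we have $W_1=hF(u)$, where $h=x_1x_2S_2^{\kappa+1}$ is a unit of $R_j$. All terms of $W_2$ have weight at least
$$2\kappa+2b+\kappa(2\kappa-1)+rw'=r|w|+1 .$$
So $W$ has type $F$, and Lemma 2 gives
$$\theta_j=\frac{2+2k^2}{2\kappa}+(3k+n)-(2k+n+2)+1=2k+\frac2\kappa .$$

*Branches of the second kind.* Take
$$u_1=x_1x_2,\qquad u_2=x_4,\qquad u_3=z .$$
Here $S_1S_2=u_3^2-4u_1^{2k}$, and the second term has larger weight because $k>\kappa$. Hence $W_2\in hF(u)+J(u)$ with the unit $h=S_3^{\,b}$. All terms of $W_1$ have weight at least
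$$1+2\kappa(\kappa+1)+4\kappa+rw'=r|w|+1 .$$
So $W$ again has type $F$. Now $\sum\deg u_i=\sum a_i$, and
$$\theta_j=\frac{kb}{\kappa}+1=\frac{5k}2+\frac{k}{2\kappa}+1 .$$

Since $N-1=2k+1$, summing over the branches gives
$$\tau=2k\Bigl(1-\frac2\kappa\Bigr)-2\Bigl(\frac k2+\frac k{2\kappa}\Bigr)=k-\frac{5k}{k-1}>k-6 .$$

Finally let $n\ge5$, and choose $w_{n-1}>r(w_1+\dots+w_{n-2})$. Then $x_n^{r+1}\in J(u)$ on every branch. So we may add $x_n^{r+1}$ to $W$ without changing the type or any $\theta_j$. Both $W_1$ and $W_2$ have exponent exactly $r$ in $x_n$, so this new term is not cancelled. We have proved:

**Proposition 1.** *For $n\ge4$ and every even $k\ge8$, there is a local model with $r=2k-2$ and $\tau>k-6$. If $n\ge5$, it can be chosen with $\operatorname{mult}_0W\le r+1$.*

### 1.2 The icosahedral case

Let $n=3$. By Klein [Kl], the invariants of the binary icosahedral group in $\mathbb C[x_1,x_2]$ are generated by forms $\Phi,H,Q$ of degrees $12,20,30$. They are square-free and pairwise coprime, and can be normalized so that
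$$Q^2-H^3=1728\,\Phi^5 .$$

Let $C$ be given by $\Phi=0$ and $z=Q/H$. It has $N=12$ branches. A form of degree $10$ equal to $Q/H$ on these twelve lines would be unique, hence invariant, hence zero. But $Q$ does not vanish on the lines. So $(*)$ holds.

Let $F=(u_1^5+u_2^2)^7$, $w=(2,5)$ and $r=10$. This is a type, because $u_1^5+u_2^2$ has log canonical threshold $7/10$. Put
$$W=(z^3-3Hz+2Q)^7 .$$

In $R_j$, let $\sigma$ be the square root of $H$ which equals $Q/H$ on $C_j$. Then
$$z^3-3Hz+2Q=h_1(z-\sigma)^2+h_2\Phi^5,\qquad h_1=z+2\sigma,\quad h_2=\frac{3456}{Q+\sigma^3}.$$
Both $h_1$ and $h_2$ are units. Put $\lambda=h_2/h_1$, and take $u_1=\lambda\Phi$ and $u_2=\lambda^2(z-\sigma)$. Then $W=hF(u)$ with $h=(h_1\lambda^{-4})^7$.

For the degrees $(1,1,10)$, the elements $h,u_1,u_2$ have degrees $1190,-28,-70$. Lemma 2 gives $\theta_j=119-98-12+1=10$ on each branch. Therefore:

**Proposition 2.** *For $n=3$ there is a local model with $\tau=12$.*

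## 2. Proof of the Theorem

By Propositions 1 and 2 we can fix a local model with $\tau>m$. If $n\ge5$, taking $k$ large also gives $(\operatorname{mult}_0W)/r<1+\varepsilon$. We construct an example with $\operatorname{mult}_yB\le(\operatorname{mult}_0W)/r$. Fix an integer
$$e>\max\{r|w|,\ \operatorname{mult}_0W\}.$$

We begin by making the branches of $C$ into one irreducible curve. Choose distinct points $y_1,\dots,y_N\in\mathbb P^1$ and a local parameter $t$ at each. Consider the rational functions whose expansions at these points lie in $\mathcal O_C\subset\prod\mathbb C[[t]]$. They form the local ring of a point $y$ on an integral projective curve $Z$ (see [S, Chapter IV]). This curve has normalization $\mathbb P^1$, is smooth outside $y$, and satisfies $\widehat{\mathcal O}_{Z,y}=\mathcal O_C$.

The embedding dimension of $Z$ at $y$ is at most $3$, so general projection embeds $Z$ in $\mathbb P^3\subset\mathbb P^n$. Any two surjections of $\mathbb C$-algebras $R\to\mathcal O_C$ differ by an automorphism of $R$. We may thus identify $\widehat{\mathcal O}_{\mathbb P^n,y}$ with $R$ so that $Z$ becomes $C$. Let $\xi=\partial/\partial z$.

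Put $\varpi=(c_jt^{1-N}dt)_j$, with the $c_j$ of Lemma 1. Choose a rational $1$-form $\varpi'$ on $\mathbb P^1$ so close to $\varpi$ at the points $y_j$ that $\varpi'/\varpi$ is a unit of $\mathcal O_C$. Let $\Lambda$ be the invertible sheaf on $Z$ which is $\Omega^1$ outside $y$ and is generated by $\varpi'$ at $y$. Then
$$\deg\Lambda=N(N-1)-2. \tag{2}$$
A global section of $\Lambda$ is a $1$-form with no poles outside the $y_j$. So Lemma 1 and the residue theorem give:
$$\text{if a global section of $\Lambda$ has germ $f\varpi$ at $y$, with $f\in R$, then }\ \frac{\partial f}{\partial z}(0)=0. \tag{3}$$

Next we make $W$ algebraic. Let $(\mathcal O,\mathfrak m)$ be the local ring of $\mathbb P^n$ at the generic point of $Z$.

**Lemma 3.** *There are regular parameters $u$ of $\mathcal O$ and an effective divisor $G$ on $\mathbb P^n$, with local equation $f$ at $y$, such that:*

1. *$f$ has type $F$ with respect to $u$;*
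2. *the numbers $\theta_j$ computed from $f$ and $u$ are those of the local model;*
3. *$\operatorname{mult}_yG=\operatorname{mult}_0W$.*

*Proof.* Let $\mathcal A=\mathcal O/\mathfrak m^e$, and let $\mathcal S$ be the image of $\mathcal O_{\mathbb P^n,y}$ in $\mathcal A$. This is a local ring of dimension one. Take $s\in\mathcal S$ vanishing at $y$ but not on $Z$. Then $s$ is not a zero divisor, and $\mathcal A=\mathcal S[1/s]$.

Since $\mathcal O_C$ is reduced, $\mathfrak m$ generates the maximal ideal of each $R_j$. Hence
$$\widehat{\mathcal S}[1/s]=\prod_jR_j/\mathfrak m^eR_j .$$
Give this ring the topology in which the $s^i\widehat{\mathcal S}$ form a basis of neighbourhoods of $0$. Then $\widehat{\mathcal S}$ is open, $\mathcal A$ is dense, and $\mathcal A\cap\widehat{\mathcal S}=\mathcal S$.

Collecting the data on the $N$ branches, we can write in this product
$$W=h^0F(u^0)+\sum_\alpha c^0_\alpha\,(u^0)^\alpha ,$$
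where the sum is finite and $w\cdot\alpha>r|w|$. Choose $h,c_\alpha\in\mathcal O$ and $u_i\in\mathfrak m$ whose images are close to $h^0,c_\alpha^0,u_i^0$.

For a close enough choice, $\bar h$ and $du_1\wedge\dots\wedge du_{n-1}$ are non-zero on $Z$ and have the same orders at each $y_j$ as before. In particular $h$ is a unit and $u$ is a regular system of parameters.

The image of $hF(u)+\sum c_\alpha u^\alpha$ is close to $W$, so it lies in $\mathcal A\cap\widehat{\mathcal S}=\mathcal S$. Lift it to $f\in\mathcal O_{\mathbb P^n,y}$. Since $\mathfrak m^e\subset J(u)$, the first two assertions hold.

The branches are smooth, so the kernel of $R\to\widehat{\mathcal S}$ is contained in $(x_1,\dots,x_n)^e$. For a close enough choice we therefore have $f\equiv W$ modulo $(x_1,\dots,x_n)^e$. This gives the third assertion. Finally, write $f$ as a quotient of forms whose denominator does not vanish at $y$, and let $G$ be the divisor of the numerator. ∎

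Consider a smooth birational model which agrees with $\mathbb P^n$ near $y$, and keep the name $Z$ for the proper transform. We call a divisor on it *standard* at a point $q\in Z\setminus\{y\}$ if there are local coordinates $t,u_1',\dots,u'_{n-1}$ at $q$ such that:

- $u_i'=\lambda^{w_i}u_i$ for some unit $\lambda\in\mathcal O$, so that $Z=\{u'=0\}$ near $q$;
- the divisor has a local equation
$$h'F(u')+\sum_{w\cdot\alpha>r|w|}c'_\alpha\,u'^\alpha, \tag{4}$$
where the sum is finite, $h'$ and the $c'_\alpha$ are regular at $q$, and $h'(q)\neq0$.

The divisor $G$ is standard at all but finitely many points of $Z$. The next lemma removes these exceptions and makes $Z$ contractible.

**Lemma 4.** *Let $\Sigma_0\subset Z\setminus\{y\}$ be finite. There is a birational morphism $\pi\colon Y\to\mathbb P^n$ from a smooth projective variety which is an isomorphism over a neighbourhood of $y$ and has the following properties. We identify $Z$ with its proper transform.*

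1. *The proper transform $G_1$ of $G$ is standard at every point of $Z\setminus\{y\}$.*
2. *There is a birational morphism $\psi\colon Y\to\overline Y$ to a projective variety which contracts $Z$ to a point and is an isomorphism outside $Z$.*
3. *For each $q\in\Sigma_0$ there is a divisor $E_q$ on $Y$ with $E_q|_Z=q$.*

*Proof.* Enlarge $\Sigma_0$ to contain the points where $G$ is not standard. Write $u_i=U_i/V^{w_i}$, where $V$ is a form of some degree $a$ not vanishing on $Z$, and $U_i$ is a form of degree $aw_i$.

Take $d\ge a$ so large that $\mathcal I_Z(d-1)$ is globally generated. Increasing $d$ if necessary, choose a form $T$ of degree $d$ whose divisor misses $y$ and meets $Z$ transversally in a finite set $\Sigma\supset\Sigma_0$.

Let $q\in\Sigma$. Trivialize $\mathcal O(1)$ near $q$, and write $t$ for the function corresponding to $T$. Put $O=\mathcal O_{\mathbb P^n,q}$. Let $v_1,\dots,v_{n-1}$ generate $\mathcal I_Z$ in $O$, and let $g$ be a local equation of $G$. Clearing denominators in $\mathcal O$, we find $\rho,h\in O\setminus\mathcal I_Z$ and $c_\alpha\in O$ with
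$$\rho v_l\in(U_1,\dots,U_{n-1})O\ \text{ for all }l,\qquad \rho g=hF(U)+\sum_{w\cdot\alpha>r|w|}c_\alpha U^\alpha . \tag{5}$$
Let $\beta$ and $\gamma$ be the orders of $\rho|_Z$ and $h|_Z$ at $q$. Choose an integer $\mu$ larger than $\beta$ and $\gamma$ for all $q\in\Sigma$. Put $\nu=2\mu$ and $\ell=\nu\max w_i$.

Consider the linear system of degree $\ell d$ spanned by
$$T^\ell,\qquad T^{\ell-\mu}H^0(\mathcal I_Z(\mu d)),\qquad T^{\ell-\nu w_i}U_i\,H^0\bigl(\mathcal O_{\mathbb P^n}((\nu d-a)w_i)\bigr),\qquad H^0(\mathcal I_Z^\ell(\ell d)).$$
It embeds $\mathbb P^n\setminus Z$, because $\mathcal I_Z^\ell(\ell d-1)$ is globally generated. All the generators other than $T^\ell$ vanish on $Z$. So the base locus is $\Sigma$, and $Z\setminus\Sigma$ is mapped to a point.

Let $X$ be the closure of the graph of this rational map. Its first projection is an isomorphism over $\mathbb P^n\setminus\Sigma$. Its second projection contracts the proper transform of $Z$ and no other curve.

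Let $O'$ be the local ring of $X$ at the point of $Z$ over $q\in\Sigma$. It is a localization of
$$O[v',u'],\qquad v'_l=v_l/t^\mu,\quad u'_i=U_i/t^{\nu w_i},$$
and its maximal ideal is generated by $t,v',u'$.

By the choice of $\mu$, the elements $\rho/t^\beta$ and $h/t^\gamma$ are units of $O'$. Since $\nu\ge\beta+\mu$, the first relation in (5) gives $v'_l\in(u')O'$. So the $n$ elements $t,u'$ generate the maximal ideal, and $X$ is smooth at this point.

Dividing the second relation in (5) by $t^{\gamma+\nu r|w|}$ gives an expression of the form (4), since $\nu\ge\gamma$. This expression is not divisible by $t$. The exceptional locus near the point is $\{t=0\}$, so the expression is an equation of the proper transform of $G$. Moreover, the divisor $\{t=0\}$ lies over $q$ and is transversal to $Z$. Its closure gives $E_q$.

Replace $X$ by its normalization, which changes nothing near $Z$. The Stein factorization of the second projection gives a birational morphism $X\to\overline X$ which contracts $Z$ and is an isomorphism elsewhere.

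The singular locus of $X$ is disjoint from $Z$. Resolve it by blowing up an ideal cosupported on it, and blow up the corresponding ideal on $\overline X$. This gives $\psi\colon Y\to\overline Y$. ∎

Write $\Lambda\cong\mathcal O_Z(\sum n_iq_i)$ with smooth points $q_i$, and choose one more smooth point $q_0$. Apply Lemma 4 with $\Sigma_0$ containing all these points.

Let $A$ be the pull-back of an ample Cartier divisor on $\overline Y$. Then $\mathcal O_Y(A)|_Z$ is trivial. A $\mathbb Q$-divisor of positive degree on $Z$ is $\psi$-ample, so it becomes ample after adding a large multiple of $A$.

**Lemma 5.** *There is an effective divisor $G_2$ on $Y$ such that $(Y,\frac1rG_2)$ is log canonical outside $y$, $\operatorname{mult}_yG_2=\operatorname{mult}_0W$, and*
$$\Bigl(K_Y+\frac1rG_2\Bigr)\cdot Z=-2+\sum_j\theta_j . \tag{6}$$

*Proof.* We first prove (6) for $G_1$. Near a point of $Z$, a generator of $\mathcal O_Y(rK_Y+G_1)$ has the form $\Omega^{\otimes r}/g$, where $\Omega$ is a local volume form and $g$ is an equation of $G_1$. At the generic point of $Z$, write $g\in hF(u)+J(u)$ and $\Omega=\omega\wedge du_1\wedge\dots\wedge du_{n-1}$. The rule
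$$\Omega^{\otimes r}/g\longmapsto\omega^{\otimes r}/\bar h$$
identifies the pull-back of $\mathcal O_Y(rK_Y+G_1)$ to $\mathbb P^1$ with a sheaf of rational $r$-fold differentials.

Replacing $u_i$ by $\lambda^{w_i}u_i$ multiplies both $\omega^{\otimes r}$ and $\bar h$ by $\bar\lambda^{-r|w|}$, so it does not change the rule. By (4), a local generator therefore maps to a differential with neither zero nor pole at each point of $Z\setminus\{y\}$. At $y_j$ its image has a pole of order $r\theta_j$, by Lemma 3. The degree is thus $-2r+r\sum\theta_j$, as required.

Now take $l\gg0$. Serre's theorem on $\overline Y$ shows that $\mathcal I_Z^e\otimes\mathcal O_Y(G_1+lA)$ is globally generated outside $Z$. Let $s_1$ be a section defining $G_1$, and let $s_0$ be a section of $\mathcal O_Y(lA)$ with no zero on $Z$. Let $G_2$ be a general member of the linear system spanned by $s_0s_1$ and $H^0(\mathcal I_Z^e\otimes\mathcal O_Y(G_1+lA))$.

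Then $G_2$ is smooth outside $Z$ by Bertini's theorem, and it satisfies (6) because $A\cdot Z=0$. By the choice of $e$, it is standard along $Z\setminus\{y\}$ and has the same multiplicity at $y$ as $G_1$.

It remains to check log canonicity at a point $q\in Z\setminus\{y\}$. Let $g(t,u')$ be an equation of $G_2$ of the form (4). The functions
$$g_s=s^{-r|w|}\,g(t,s^{w_1}u'_1,\dots,s^{w_{n-1}}u'_{n-1})$$
form a holomorphic family near $s=0$. For $s\ne0$ they have the same log canonical threshold at the origin as $g$, while $g_0$ is a unit times $F(u')$. The threshold is lower semicontinuous in holomorphic families [DK]. Hence the threshold of $g$ is at least that of $F$, which is at least $1/r$. ∎

We can now finish the proof. Put
$$L=E_{q_0}+l_1A,\qquad M=\sum n_iE_{q_i}+l_2A,$$
with $l_1$ so large that $L$ is ample. Then $\mathcal O_Y(L)|_Z\cong\mathcal O_Z(q_0)$ and $\mathcal O_Y(M)|_Z\cong\Lambda$. By (2) and (6),
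$$\Bigl(M-K_Y-\frac1rG_2-mL\Bigr)\cdot Z=N(N-1)-\sum_j\theta_j-m=\tau-m>0 .$$

Let $B_0=\frac{1-\eta}{r}G_2$, where $\eta>0$ is rational and so small that $(M-K_Y-B_0-mL)\cdot Z$ is still positive. Since $Y$ is smooth, Lemma 5 shows that $(Y,B_0)$ is klt outside $y$.

For large $l_2$, the $\mathbb Q$-divisor $M-K_Y-B_0-mL$ is ample. By Bertini's theorem it is $\mathbb Q$-linearly equivalent to an effective $B_1$ which misses $y$ and for which $(Y,B_0+B_1)$ is klt outside $y$. Put
$$B=B_0+B_1,\qquad P=M-mL .$$
Then $P$ is Cartier, $K_Y+B\sim_{\mathbb Q}P$, and $\operatorname{mult}_yB\le(\operatorname{mult}_0W)/r$.

Let $j\le m$. The restriction of $\mathcal O_Y(P+jL)$ to $Z$ is isomorphic to $\Lambda(-(m-j)q_0)$. This is a subsheaf of $\Lambda$ which agrees with $\Lambda$ near $y$. Choose a formal generator of $\mathcal O_Y(P+jL)$ at $y$ which restricts to $\varpi$.

With respect to this generator, a global section is given by some $f\in R$, and its restriction to $Z$ is a global section of $\Lambda$ with germ $f\varpi$. By (3) we have $\xi(f)=0$. When the section vanishes at $y$, this condition does not depend on the generator. The Theorem is proved. ∎

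**Remark.** The curve $Z$ is a log canonical centre of $(Y,\frac1rG_2)$, because $F$ has weight exactly $r|w|$. Centres of log canonical pairs are seminormal [Am], and a seminormal curve germ of embedding dimension at most $3$ has at most three branches. So for small $\eta$ the pair $(Y,B)$ is not log canonical at $y$. Nadel's vanishing theorem then shows that $|P+jL|$ is free at $y$ for every $j\ge1$, just as at the non-quasi-log-terminal points in [Ka]. For $1\le j\le m$, the associated map is therefore a morphism near $y$, and its differential kills $\xi$.
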